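\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,natbib}
\setlist{nosep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Deterministic Truthful Combinatorial Auctions via Blocking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mechanisms that sell $m$ items, each available in $B$ copies, to bidders with arbitrary monotone valuations, and that are deterministic, truthful, and ask polynomially many value and demand queries. When $B\geq 2$, such a mechanism can approximate the optimal welfare within a factor of $O(Bm^{1/B})$. This improves on the bound of $O(Bm^{1/(B-2)})$ obtained by Bartal, Gonen, and Nisan in 2003, and shows that ratios of the form $m^{1-\varepsilon}$ are possible with two or three copies. When $B\geq 1$, a ratio of $O(Bm^{1/(B+1)})$ can be achieved at an additive loss equal to the highest bid, and this exponent is optimal even in the absence of incentives. For single copies, a ratio of $O(\sqrt m)$ is thus attained deterministically in large markets, and with one random bit in all markets. We leave open whether the additive loss can be removed without changing the exponent.
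\end{abstract}

\section{Introduction}

Goods such as spectrum licenses or landing slots are often worth more together than apart, and are therefore sold in auctions that accept bids on bundles. The theory of these auctions goes back to \citet{vickrey}, \citet{clarke}, and \citet{groves}, whose mechanism maximizes welfare and makes it optimal for every bidder to bid its true values. Formally, a seller owns $B$ copies of each item in a set $M$ of size $m$. Bidder $i$ has a value $v_i(S)$ for every bundle $S\subseteq M$, and a mechanism assigns bundles and charges payments so that no item is used more than $B$ times. Since a valuation consists of $2^m$ numbers, the mechanism cannot read it in full and must make do with a polynomial number of queries.

Welfare can then only be approximated. The best possible ratio is $m^{1/2}$ for $B=1$~\citep{nisan} and $m^{1/(B+1)}$ for any fixed $B$~\citep{ds}, up to lower-order factors. Randomized mechanisms attain these ratios truthfully~\citep{ls,dns,kv}. A long-standing question in algorithmic mechanism design is how much of this survives without randomization. For $B=1$, the best deterministic truthful mechanism has a ratio of $O(m/\log m)$~\citep{qw}. For $B\geq 3$, \citet{bgn} obtained $O(Bm^{1/(B-2)})$. To our knowledge these bounds have not been improved. In particular, it has been open for each $B\in\{1,2,3\}$ whether a deterministic truthful mechanism can achieve a ratio of $m^{1-\varepsilon}$ for some $\varepsilon>0$.

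The difficulty lies in setting prices. Good prices depend on the size of the market, but a bidder must not be able to affect the prices it faces. Randomized mechanisms learn the size from a sample of bidders who then leave empty-handed. A sample fixed in advance may contain all of the value or none of it.

\paragraph{Our Contribution}

We show as Theorem~\ref{thm:additive} that randomization is needed at most to recover the value of a single bidder. For every $B\geq 1$ there is a deterministic truthful mechanism with welfare at least $\OPT/O(Bm^{1/(B+1)})-V$, where $V$ is the highest value of any bidder. By Theorem~\ref{thm:comm} the exponent is optimal. For fixed $B$ this determines the best deterministic guarantee up to the highest bid, including in the classical case $B=1$.

We then show as Theorem~\ref{thm:mult} that the additive loss can be traded for one copy of each item. For every $B\geq 2$ there is a deterministic truthful mechanism with a ratio of $O(Bm^{1/B})$. This answers the question above for $B=2$ and $B=3$, and improves the exponent for every larger $B$. Table~\ref{tab:results} compares the bounds.

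Two things remain unresolved. We obtain no new purely multiplicative ratio for $B=1$, and for $B\geq 2$ we do not know where between $1/(B+1)$ and $1/B$ the best exponent lies.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
copies & previous ratio & ratio (Theorem~\ref{thm:mult}) & ratio up to $V$ (Theorem~\ref{thm:additive})\\
\midrule
$B=1$ & $m/\log m$ & -- & $m^{1/2}$\\
$B=2$ & $m^{1-o(1)}$ & $m^{1/2}$ & $m^{1/3}$\\
$B=3$ & $m^{1-o(1)}$ & $m^{1/3}$ & $m^{1/4}$\\
$B\geq 4$ & $m^{1/(B-2)}$ & $m^{1/B}$ & $m^{1/(B+1)}$\\
\bottomrule
\end{tabular}
\caption{Guarantees of deterministic truthful mechanisms for fixed $B$, up to constant factors.}
\label{tab:results}
\end{table}

\paragraph{Our Techniques}

Our approach resembles the blocking technique that \citet{cfk} introduced for impartial rank aggregation. In their mechanism an agent loses its claim to a position when the message of some other agent blocks it, and the blocking rules are arranged so that unblocked claims never collide. An agent's position is then independent of its own message by construction, and all of the work goes into feasibility. Our approach has a similar division of labor, with bundles in place of positions. Their blocking rules come from a random multigraph, while ours come from thresholds on the value of a linear program.

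For Theorem~\ref{thm:additive}, bidders reserve bundles one after another at prices determined by their predecessors. Prices double whenever the market seen so far has doubled in value. The reservations are deliberately allowed to collide. A bidder is blocked if the \emph{other} bidders together are worth much more than the market on which its prices were based. A later bidder disregards a reservation only when its own predecessors already suffice to block it. Unblocked reservations are therefore compatible, although the bidders never agree on a common estimate of the market.

For Theorem~\ref{thm:mult} we set aside one copy of each item for a bidder of high value. An ordinary auction for these copies fails, because the highest bidder may prefer a cheap reservation. We instead pass them along a sequence of leaders. A leader is removed from the reservation process, so it cannot affect the alternatives of the bidders who compete with it later. A second blocking rule ensures that it never regrets giving up its reservation.

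\paragraph{Related Work}

The closest work is that of \citet{bgn}, from whom we take prices that grow exponentially with the number of copies sold and the idea of keeping a copy for a high bidder. Exponential prices go back to \citet{aap}. Deriving item prices from an estimate of the optimal welfare is due to \citet{dns}, whose universally truthful $O(\sqrt m)$-approximation obtains the estimate by sampling. Updating an estimate by doubling is standard in online algorithms.

\citet{afghis} derandomized revenue-maximizing auctions for digital goods, also at an additive loss that depends on the highest bid. Their setting has no supply constraint. \citet{hh} serve a bidder only if estimates computed without it agree, which resembles blocking, but they use randomization to make agreement likely.

For $B=1$, the known deterministic mechanisms maximize welfare over a restricted range~\citep{hkmt,qw}, and \citet{qw} showed that this approach cannot beat $m/\log m$. Optimal deterministic mechanisms are known for single-minded bidders~\citep{los,bkv}. \citet{drv} ruled out a ratio of $m^{1-\varepsilon}$ for $B=1$ when honest answers must be dominant even against bidders whose answers are inconsistent with every valuation. We use the usual, weaker notion of truthfulness.

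\section{Preliminaries}
\label{sec:prelim}

Let $N=\{1,\dots,n\}$ be the set of bidders. A \emph{valuation} is a monotone function $v_i\colon 2^M\to\mathbb{Q}_{\geq 0}$ with $v_i(\emptyset)=0$. Write $V_i=v_i(M)$ and $V=\max_i V_i$. An \emph{allocation} $(S_1,\dots,S_n)$ is a tuple of bundles in which every item appears at most $B$ times. Its \emph{welfare} is $\sum_i v_i(S_i)$, and $\OPT$ is the maximum welfare. A deterministic \emph{mechanism} maps each profile of valuations to an allocation and payments. The utility of a bidder is its value minus its payment. We call a mechanism
\begin{itemize}
\item \emph{truthful} if, whatever the other bidders report, each bidder maximizes its utility by reporting its valuation;
\item an \emph{$\alpha$-approximation} if its welfare is always at least $\OPT/\alpha$; and
\item \emph{polynomial} if it runs in time polynomial in $n$, $m$, and the encoding length of the values, given value and demand queries.
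\end{itemize}
A value query returns $v_i(S)$ for a given $S$. A demand query returns a bundle maximizing $v_i(S)-\sum_{j\in S}p_j$ for given prices $p$, with ties broken by a fixed rule.

A \emph{menu} is a set of bundles with nonnegative prices that includes $\emptyset$ at price $0$. A mechanism is truthful if every bidder obtains a utility-maximizing option from a menu that does not depend on its own report. Both of our mechanisms have this form, so utilities and payments are also nonnegative.

Fix an integer $b$ with $1\leq b\leq B$ and let $r=\lceil m^{1/(b+1)}\rceil$. For $I\subseteq N$, define
\[
W(I)=\max\Big\{\sum_{i\in I,\,S\subseteq M}x_{iS}\,v_i(S)\;:\; x\geq 0,\ \ \sum_S x_{iS}\leq 1\ \ \forall i\in I,\ \ \sum_{i\in I,\,S\ni j}x_{iS}\leq b\ \ \forall j\in M\Big\}.
\]
This is the configuration linear program with supply $b$. Its value can be computed exactly in polynomial time, because demand queries provide a separation oracle for the dual~\citep{bn}. We need the following standard properties, which are verified in Appendix~\ref{app:lp}.

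\begin{lemma}\label{lem:lp}
\begin{enumerate}[label=(\roman*)]
\item $W$ is monotone and subadditive, and $W(\{i\})\leq V_i$ for all $i\in N$.
\item $\OPT\leq (B/b)\,W(N)$.
\item If $u_i,y_j\geq 0$ and $u_i+\sum_{j\in S}y_j\geq v_i(S)$ for all $i\in I$ and $S\subseteq M$, then $W(I)\leq\sum_{i\in I}u_i+b\sum_{j\in M}y_j$.
\end{enumerate}
\end{lemma}

Powers of two may have negative exponents. We have not optimized constants.

\section{Optimal Guarantees up to a Single Bid}
\label{sec:additive}

Our first mechanism matches the best randomized mechanisms as soon as no single bidder is too valuable.

\begin{theorem}\label{thm:additive}
Let $B\geq 1$. Then there exists a deterministic, truthful, and polynomial mechanism whose welfare is always at least
\[
\frac{\OPT}{1024\,B\,\lceil m^{1/(B+1)}\rceil}-V.
\]
\end{theorem}

The mechanism is based on a \emph{reservation procedure} with supply $b$, which is also used in the next section. The procedure builds a list of bidders. Each member $k$ of the list has a level $\lambda_k$ and a reserved bundle $R_k$ with price $P_k$. If the current list is $L$, the next bidder $i$ is treated as follows.
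\begin{enumerate}[label=(\arabic*)]
\item Its \emph{level} $\lambda_i$ is the largest power of two not exceeding $W(L)$, or $0$ if $W(L)=0$.
\item A member $k\in L$ is \emph{active} if $W(L\setminus\{k\})<16\lambda_k$. The \emph{load} $\ell_i(j)$ of item $j$ is the number of active members $k$ with $j\in R_k$.
\item If the prices $P_k$ of the members with level $\lambda_i$ add up to at least $\lambda_i/(64br)$, the \emph{offer} to $i$ consists only of $\emptyset$. This includes the case $\lambda_i=0$. Otherwise the offer consists of all bundles $S$ with $\ell_i(j)<b$ for every $j\in S$, where item $j$ costs
\[
\frac{\lambda_i}{8bm}\;r^{\ell_i(j)}.
\]
\item Bidder $i$ reserves a utility-maximizing bundle $R_i$ from the offer. We write $P_i$ for its price and $u_i=v_i(R_i)-P_i\geq 0$ for its utility.
\end{enumerate}
For $b=1$, for instance, every item without an active reservation costs $\lambda_i/(8m)$, and each level stops selling once it has sold about $\sqrt m/8$ items.

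The level and the offer of a bidder depend only on its predecessors. Since $W$ is monotone, levels never decrease along the list, and a member that has become inactive stays inactive. Its items are then offered again, so an item may be reserved many more than $b$ times. The next lemma shows that blocking removes all of these collisions.

\begin{lemma}\label{lem:feasible}
Let $L\subseteq N$ be a list built by the procedure, and let $A=\{i\in L: W(N\setminus\{i\})<16\lambda_i\}$. Then every item is contained in $R_i$ for at most $b$ bidders $i\in A$.
\end{lemma}

The proof is in Appendix~\ref{app:feasible}. Its point is that the bidders who make $k$ inactive do not include $k$, so they also witness that $k\notin A$. It remains to see that enough value is left. Every level that the list passes through completely turns out to be valuable on its own.

\begin{lemma}\label{lem:level}
Let $L$ be a list built by the procedure. Let $\lambda$ be a power of two such that $2\lambda\leq W(L)$ and $V_i\leq\lambda/(256br)$ for all $i\in L$. Then
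\[
\sum_{i\in L:\ \lambda_i=\lambda}v_i(R_i)\;\geq\;\frac{\lambda}{64br}.
\]
\end{lemma}

We prove the lemma in Appendix~\ref{app:level}. If level $\lambda$ reaches the revenue cap in Step~(3), the claim is immediate. Otherwise its members are worth almost $\lambda$, and only five levels can hold reservations that they have to respect. The cap limits how far these levels can raise prices, and linear programming duality then shows that the members of level $\lambda$ have high utility.

The mechanism of Theorem~\ref{thm:additive} runs the procedure with $b=B$ on the bidders $1,\dots,n$. Bidder $i$ is \emph{blocked} if $W(N\setminus\{i\})\geq 16\lambda_i$, in which case it receives and pays nothing. Otherwise it receives $R_i$ and pays $P_i$. Appendix~\ref{app:additive} derives the theorem and the following consequence. Recall that a randomized mechanism is \emph{universally truthful} if it is a distribution over deterministic truthful mechanisms.

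\begin{corollary}\label{cor:bit}
Let $B\geq 1$ and $\alpha=2048\,B\,\lceil m^{1/(B+1)}\rceil$. The mechanism of Theorem~\ref{thm:additive} has welfare at least $\OPT/\alpha$ whenever $V\leq\OPT/\alpha$. Moreover, there exists a universally truthful polynomial mechanism that uses a single random bit and always has expected welfare at least $\OPT/\alpha$.
\end{corollary}

\section{Two or More Copies}
\label{sec:mult}

With a second copy of each item, the random bit of Corollary~\ref{cor:bit} can be dispensed with.

\begin{theorem}\label{thm:mult}
Let $B\geq 2$. Then there exists a deterministic, truthful, and polynomial $O(Bm^{1/B})$-approximation.
\end{theorem}

Throughout this section $b=B-1$, so that $r=\lceil m^{1/B}\rceil$. We run the reservation procedure on $b$ copies and keep one \emph{spare} copy of $M$. It is tempting to offer the spare copy to the highest bidder at the second-highest value. When these two values are close, however, the highest bidder may prefer a reservation of negligible value, and the spare copy is wasted. Passing it to the runner-up is not truthful either, because the reservation of the runner-up can affect the decision of the highest bidder.

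We therefore maintain, in addition to the list $L$, a \emph{standing bid} $h$ for the spare copy. Initially $L$ is empty and $h=0$. The bidders are considered in the order $1,\dots,n$, and we write $L_i$ and $h_i$ for the list and the standing bid at the start of the turn of bidder $i$. We compute $\lambda_i$, the offer, $R_i$, $P_i$, and $u_i$ as if $i$ were appended to $L_i$, and set
\[
\theta_i=\frac{\lambda_i}{1024\,br}.
\]
Bidder $i$ \emph{beats} a number $g\geq 0$ if one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $g\leq 2\theta_i$, and $V_i-u_i>\theta_i$ or $V_i>2\theta_i$;
\item $g>2\theta_i$ and $V_i>g$.
\end{enumerate}
If $i$ beats $h_i$, it becomes a \emph{leader}. The standing bid is then set to $\max\{2V_i,8\theta_i\}$ and the list is left unchanged. Otherwise $i$ is appended to the list with its reservation, and the standing bid is left unchanged.

The \emph{quiet run} after $i$ is obtained by appending $i+1,\dots,n$ to $L_i$ in this order, without $i$ and without appointing any leaders. It assigns values $\theta_k$ and $u_k$ to every $k>i$, none of which depend on $v_i$. We say that $g$ \emph{holds after} $i$ if no bidder $k>i$ beats $g$ with respect to these values. The following lemma, proved in Appendix~\ref{app:leaders}, collects the properties we need.

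\begin{lemma}\label{lem:leaders}
\begin{enumerate}[label=(\roman*)]
\item If $g$ holds after $i$, then so does every $g'\geq g$. All sufficiently large numbers hold after $i$, and the infimum of those that do can be computed from the quiet run.
\item A leader $i$ is the last leader if and only if $\max\{2V_i,8\theta_i\}$ holds after $i$.
\item The values $V_i$ of all leaders add up to at most the final standing bid.
\end{enumerate}
\end{lemma}

We can now state the blocking rules. Bidder $i$ is \emph{free} if
\begin{equation}\label{eq:free}
h_i\leq 2\theta_i,\qquad W(N\setminus\{i\})<16\lambda_i,\qquad\text{and}\qquad 8\theta_i\text{ holds after }i,
\end{equation}
and \emph{blocked} otherwise. The outcome is determined as follows.
\begin{itemize}
\item A free bidder receives $M$ and pays $\theta_i$ if $V_i-\theta_i>u_i$. Otherwise it receives $R_i$ and pays $P_i$.
\item A blocked bidder receives $M$ if $z=V_i$ satisfies
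\begin{equation}\label{eq:win}
z>\max\{h_i,2\theta_i\}\qquad\text{and}\qquad \max\{2z,8\theta_i\}\text{ holds after }i,
\end{equation}
and then pays the infimum $\pi_i$ of all $z$ satisfying~\eqref{eq:win}. Otherwise it receives and pays nothing.
\end{itemize}
The last condition in~\eqref{eq:free} means that a bidder can keep its reservation only if it could also have kept the spare copy. A free bidder thus chooses between two options that are both secure. A blocked bidder has no reservation to lose and faces a single-item auction.

\begin{lemma}\label{lem:truthful}
The outcome is an allocation, and the mechanism is truthful.
\end{lemma}

\begin{lemma}\label{lem:welfare}
The welfare of the outcome is at least $W(N)/(2^{15}br)$.
\end{lemma}

The lemmas are proved in Appendices~\ref{app:truthful} and~\ref{app:welfare}. For the second we compare the final standing bid with the value of $\theta_i$ at the last complete level. If the standing bid is small, then all values are small, the whole level is free, and Lemma~\ref{lem:level} applies. If it is large, the last leader obtains a constant fraction of it. Theorem~\ref{thm:mult} follows in Appendix~\ref{app:mult}.

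\section{Impossibility Results}
\label{sec:imp}

Two features of Theorem~\ref{thm:additive} cannot be avoided, regardless of incentives. The first is its exponent.

\begin{theorem}\label{thm:comm}
Fix $B\geq 1$ and $0<\varepsilon<1/(B+1)$, and let $\alpha=m^{1/(B+1)-\varepsilon}$. Every deterministic protocol that always finds an allocation with welfare at least $\OPT/\alpha-V$ communicates $2^{\Omega(m^\varepsilon)}$ bits in the worst case.
\end{theorem}

The argument is that of \citet{nisan}, extended to several copies by \citet{ds}. We include it in Appendix~\ref{app:comm} only to confirm that the additive term does not affect it.

The second feature is that bidders can be blocked by their successors. Call a mechanism \emph{online} if the bundle of bidder $i$ depends only on $v_1,\dots,v_i$. A standard sequence of increasing values, given in Appendix~\ref{app:online}, shows that such mechanisms achieve almost nothing.

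\begin{theorem}\label{thm:online}
Let $n\geq m(Bm+1)$ and $0<\alpha\leq m/2$. No deterministic online mechanism always has welfare at least $\OPT/\alpha-V$.
\end{theorem}

Neither result shows that the additive loss is necessary. Our construction needs a spare copy to remove it, because a bidder who might claim all items has to block its predecessors even when it settles for a small bundle. We do not know whether a different construction can do without one.

\appendix

\section{Deferred Proofs from Section~\ref{sec:prelim}}

\subsection{Proof of Lemma~\ref{lem:lp}}
\label{app:lp}

A feasible solution for $I$ extends by zeros to any superset, and its restriction to any subset is feasible. This gives monotonicity and subadditivity, and $W(\{i\})\leq V_i$ follows from $\sum_S x_{iS}\leq 1$. For~(ii), multiply the indicator vector of an optimal allocation by $b/B$. For~(iii), every feasible $x$ satisfies
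\[
\sum_{i,S}x_{iS}v_i(S)\leq\sum_{i,S}x_{iS}\Big(u_i+\sum_{j\in S}y_j\Big)\leq\sum_{i\in I}u_i+b\sum_{j\in M}y_j.\tag*{\qed}
\]

\section{Deferred Proofs from Section~\ref{sec:additive}}

\subsection{Proof of Lemma~\ref{lem:feasible}}
\label{app:feasible}

Fix an item $j$, and let $i$ be the last bidder in $A$ with $j\in R_i$. Let $L_i$ be the part of the list before $i$. Every $k\in A\cap L_i$ satisfies $W(L_i\setminus\{k\})\leq W(N\setminus\{k\})<16\lambda_k$ and is thus active at the turn of $i$. Since $j$ was offered to $i$, we have $\ell_i(j)<b$. Hence at most $b-1$ other bidders in $A$ have reserved $j$.\qed

\subsection{Proof of Lemma~\ref{lem:level}}
\label{app:level}

Let $\nu=\lambda/(256br)$, let $J$ be the set of members with level $\lambda$, and for a power of two $\mu$ let $\Pi_\mu$ be the sum of $P_k$ over the members with level $\mu$. If $\Pi_\lambda\geq\lambda/(64br)$, the claim follows from $v_i(R_i)\geq P_i$. Assume from now on that $\Pi_\lambda<\lambda/(64br)$, so that the cap in Step~(3) applies to no member of $J$.

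We first bound $W(J)$. Let $L'$ and $L''$ be the shortest prefixes of $L$ with $W(L')\geq\lambda$ and $W(L'')\geq 2\lambda$. Then $J=L''\setminus L'$, and $W(L')<\lambda+\nu$ by Lemma~\ref{lem:lp}(i). Subadditivity gives
\begin{equation}\label{eq:WJ}
W(J)\geq W(L'')-W(L')>\lambda-\nu\geq\tfrac{255}{256}\lambda .
\end{equation}
In particular, $J$ is nonempty. For each item $j$, let
\[
\ell(j)=\max_{i\in J}\ell_i(j)\qquad\text{and}\qquad y_j=\frac{\lambda}{8bm}\,r^{\ell(j)}.
\]

We claim that $u_i+\sum_{j\in S}y_j\geq v_i(S)$ for all $i\in J$ and $S\subseteq M$. If $S$ is in the offer to $i$, its price is at most $\sum_{j\in S}y_j$, and the claim follows from the choice of $R_i$. Otherwise some $j\in S$ has $\ell_i(j)\geq b$. Since $r^{b+1}\geq m$, we then have $y_j\geq\lambda/(8br)\geq\nu\geq v_i(S)$. By Lemma~\ref{lem:lp}(iii),
\begin{equation}\label{eq:dual}
W(J)\leq\sum_{i\in J}u_i+b\sum_{j\in M}y_j.
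\end{equation}

It remains to bound the last sum. Items with $\ell(j)=0$ contribute at most $\lambda/(8b)$ in total. Consider an item with $\ell(j)\geq 1$, and choose $i\in J$ with $\ell_i(j)=\ell(j)$. Among the $\ell(j)$ bidders who have reserved $j$ and are active at the turn of $i$, let $k$ be the last. The others were also active at the turn of $k$, because inactive members stay inactive. Thus $\ell_k(j)\geq\ell(j)-1$, and the price $p_{kj}$ of item $j$ for bidder $k$ satisfies
\[
y_j\leq r\,\frac{\lambda}{\lambda_k}\,p_{kj}.
\]
Writing $L_i$ for the part of the list before $i$, we have $16\lambda_k>W(L_i\setminus\{k\})\geq\lambda-\nu\geq\lambda/2$. Since also $\lambda_k\leq\lambda$, the level of $k$ belongs to $\Lambda=\{\lambda/16,\lambda/8,\lambda/4,\lambda/2,\lambda\}$.

For every $\mu$ we have $\Pi_\mu\leq\mu/(64br)+\nu$. Indeed, the total was below the cap before the last nonempty reservation at level $\mu$, and every $P_k$ is at most $v_k(R_k)\leq\nu$. Summing over all items,
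\[
b\sum_{j\in M}y_j\;\leq\;\frac{\lambda}{8}+br\sum_{\mu\in\Lambda}\frac{\lambda}{\mu}\,\Pi_\mu\;\leq\;\frac{\lambda}{8}+\frac{5\lambda}{64}+31\,br\,\nu\;=\;\frac{83}{256}\lambda .
\]
With~\eqref{eq:WJ} and~\eqref{eq:dual} this yields $\sum_{i\in J}v_i(R_i)\geq\sum_{i\in J}u_i\geq\frac{172}{256}\lambda\geq\lambda/(64br)$.\qed

\subsection{Proof of Theorem~\ref{thm:additive} and Corollary~\ref{cor:bit}}
\label{app:additive}

The outcome is an allocation by Lemma~\ref{lem:feasible}. Neither the offer to bidder $i$ nor whether it is blocked depends on $v_i$. Its menu is $\{\emptyset\}$ if it is blocked and the offer otherwise, so the mechanism is truthful. The mechanism evaluates $W$ on $O(n^2)$ sets. Each reservation takes one demand query, in which unavailable items are priced above $V_i$. The mechanism is therefore polynomial.

Let $w=W(N)\geq\OPT$. If $w=0$ or $V>w/(1024Br)$, the claimed bound is at most zero. Otherwise let $\lambda$ be the power of two with $2\lambda\leq w<4\lambda$, so that $V\leq\lambda/(256Br)$. No bidder with level $\lambda$ is blocked, because $W(N\setminus\{i\})\leq w<16\lambda$. By Lemma~\ref{lem:level}, the welfare is at least $\lambda/(64Br)\geq\OPT/(256Br)$. This proves the theorem.

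The first part of the corollary is immediate. For the second, toss a fair coin and either run the mechanism or sell one copy of $M$ in a second-price auction. The expected welfare is at least $\frac12(\OPT/(1024Br)-V)+\frac12V=\OPT/\alpha$.\qed

\section{Deferred Proofs from Section~\ref{sec:mult}}

\subsection{Proof of Lemma~\ref{lem:leaders}}
\label{app:leaders}

For~(i), consider a bidder $k$ in the quiet run. If $k$ does not beat $0$, then $V_k\leq 2\theta_k$, and $k$ beats no number. If $k$ beats $0$, then it beats exactly those $g$ with $g\leq 2\theta_k$ or $g<V_k$. In both cases the numbers beaten by $k$ form a bounded, downward closed set. The infimum of the numbers that hold is the largest value of $\max\{2\theta_k,V_k\}$ among the bidders who beat $0$, or $0$ if there are none.

For~(ii), a leader $i$ leaves the list $L_i$ unchanged. The process therefore coincides with the quiet run after $i$, with standing bid $\max\{2V_i,8\theta_i\}$, until the next leader appears.

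For~(iii), a leader $i$ raises the standing bid to at least $8\theta_i\geq 4h_i$ in case~(a), and to at least $2V_i>2h_i$ in case~(b). Each leader thus at least doubles the standing bid, and its value is at most half of the new bid. If the final bid is $H$, the values add up to at most $H/2+H/4+\dots\leq H$.\qed

\subsection{Proof of Lemma~\ref{lem:truthful}}
\label{app:truthful}

We show that every bidder with a nonempty bundle is either a free member of the final list who receives $R_i$, or the last leader.

A free bidder who is not a leader has $h_i\leq 2\theta_i$ and does not beat $h_i$. Hence $V_i-u_i\leq\theta_i$, and it receives $R_i$. If a free bidder is a leader, then $8\theta_i$ holds after it, so it is the last leader by Lemma~\ref{lem:leaders}(i) and~(ii). A blocked bidder who receives $M$ has $V_i>\max\{h_i,2\theta_i\}$ and thus beats $h_i$. It is the last leader by~\eqref{eq:win} and Lemma~\ref{lem:leaders}(ii).

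By~\eqref{eq:free} and Lemma~\ref{lem:feasible}, the free members of the list use at most $b$ copies of each item. The last leader uses at most one more, so the outcome is an allocation.

For truthfulness, observe that $h_i$, $\lambda_i$, $\theta_i$, the offer to $i$, $W(N\setminus\{i\})$, and the quiet run after $i$ are all independent of $v_i$. The same is then true of whether $i$ is free, and of the set of numbers $z$ satisfying~\eqref{eq:win}. A free bidder obtains a best option from the menu consisting of its offer and $M$ at price $\theta_i$. For a blocked bidder, the set of numbers satisfying~\eqref{eq:win} is nonempty and upward closed by Lemma~\ref{lem:leaders}(i). The bidder therefore receives $M$ if $V_i>\pi_i$ and nothing if $V_i<\pi_i$. It thus obtains a best option from the menu consisting of $\emptyset$ and $M$ at price $\pi_i$.\qed

\subsection{Proof of Lemma~\ref{lem:welfare}}
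\label{app:welfare}

Let $L$ be the final list and $H$ the final standing bid. Let $\lambda$ be the power of two with $2\lambda\leq W(L)<4\lambda$, or $\lambda=0$ if $W(L)=0$, and let $\theta=\lambda/(1024br)$. Every bidder has $\lambda_i\leq 2\lambda$ and hence $\theta_i\leq 2\theta$. By Lemma~\ref{lem:lp}(i) and Lemma~\ref{lem:leaders}(iii),
\begin{equation}\label{eq:total}
W(N)\leq W(L)+H\leq 4\lambda+H=4096\,br\,\theta+H .
\end{equation}

Suppose first that $H\leq 2\theta$. We may assume that $\theta>0$, since otherwise $W(N)=0$. Every leader has $V_i\leq H$, and every other bidder has $V_i\leq\max\{2\theta_i,h_i\}$. Thus
\[
V\leq 4\theta=\frac{\lambda}{256br}.
\]
We claim that every $i\in L$ with $\lambda_i=\lambda$ is free. The first condition in~\eqref{eq:free} holds because $h_i\leq H\leq 2\theta=2\theta_i$. The second holds because $W(N)\leq 4\lambda+2\theta<16\lambda$. For the third, consider a bidder $k$ in the quiet run after $i$. If $8\theta\leq 2\theta_k$, then $V_k\leq 4\theta\leq\theta_k$, so $k$ does not beat $8\theta$ by~(a). It does not beat $8\theta$ by~(b) either, because $V_k\leq 4\theta$. This proves the claim. All of these bidders receive their reservations, and by Lemma~\ref{lem:level} the welfare is at least $\lambda/(64br)=16\theta$. Since $W(N)\leq(4096br+2)\theta$ by~\eqref{eq:total}, the lemma follows in this case.

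Now suppose that $H>2\theta$, and let $f$ be the last leader. Then $H=\max\{2V_f,8\theta_f\}$, and $H$ holds after $f$. We claim that $f$ receives a bundle of value at least $H/8$.

If $V_f>2\theta_f$, then $H\leq 4V_f$. Since $f$ beats $h_f$, we also have $V_f>\max\{h_f,2\theta_f\}$. If $f$ is blocked, it therefore satisfies~\eqref{eq:win} and receives $M$. If $f$ is free, its utility is at least $V_f-\theta_f\geq V_f/2$. In both cases its value is at least $V_f/2\geq H/8$.

If $V_f\leq 2\theta_f$, then $f$ can only have beaten $h_f$ by~(a), with $h_f\leq 2\theta_f$ and $V_f-u_f>\theta_f$. In particular $\theta_f>0$, hence $\lambda>0$, and $H=8\theta_f$. From $H>2\theta$ we get $\lambda_f>\lambda/4$, and so $\lambda_f\geq\lambda/2$ because both are powers of two. By~\eqref{eq:total},
\[
W(N\setminus\{f\})\leq 4\lambda+H\leq 8\lambda_f+8\theta_f<16\lambda_f .
\]
All three conditions in~\eqref{eq:free} are met. Thus $f$ is free and receives $M$, of value $V_f>\theta_f=H/8$.

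This proves the claim. By~\eqref{eq:total} we have $W(N)\leq(2048br+1)H\leq 2^{12}brH$, which completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:mult}}
\label{app:mult}

The mechanism is truthful by Lemma~\ref{lem:truthful}. Since $B/b\leq 2$, Lemma~\ref{lem:lp}(ii) and Lemma~\ref{lem:welfare} show that its approximation ratio is at most $2^{16}(B-1)\lceil m^{1/B}\rceil$. The mechanism performs one main run and $n$ quiet runs of the reservation procedure. By Lemma~\ref{lem:leaders}(i), the quiet runs suffice to evaluate~\eqref{eq:free} and~\eqref{eq:win} and to compute $\pi_i$. It is therefore polynomial.\qed

\section{Deferred Proofs from Section~\ref{sec:imp}}

\subsection{Proof of Theorem~\ref{thm:comm}}
\label{app:comm}

We use the following result of \citet{ams}. If $k$ players hold subsets $A_1,\dots,A_k$ of $\{1,\dots,T\}$, where $T\geq k^4$, then $\Omega(T/k^4)$ bits of communication are needed to distinguish pairwise disjoint sets from sets with a common element.

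Let $m$ be large, $k=\lceil(B+2)\alpha\rceil$, and $T=\lfloor\exp(m^\varepsilon)\rfloor$. For each $s\leq T$, partition $M$ into sets $Q^s_1,\dots,Q^s_k$ by placing every item independently and uniformly at random. Any $B+1$ sets with distinct superscripts fail to have a common item with probability at most $\exp(-m/k^{B+1})$. There are at most $(kT)^{B+1}=\exp(O(m^\varepsilon))$ such tuples, and $m/k^{B+1}=\Omega(m^{2\varepsilon})$. We can thus fix partitions for which every such tuple has a common item.

Let $v_i(S)=1$ if $S\supseteq Q^s_i$ for some $s\in A_i$, and $v_i(S)=0$ otherwise. If the sets $A_i$ have a common element, then $\OPT=k$ and $V=1$, so the protocol finds welfare at least $k/\alpha-1\geq B+1$. If they are pairwise disjoint, any $B+1$ bidders with value $1$ would share an item, so the welfare is at most $B$. The players can announce their values with $k$ further bits and thereby distinguish the two cases. The protocol therefore uses $\Omega(T/k^4)-k=2^{\Omega(m^\varepsilon)}$ bits.\qed

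\subsection{Proof of Theorem~\ref{thm:online}}
\label{app:online}

Let $K=4Bm$, and divide the first $m(Bm+1)$ bidders into $Bm+1$ consecutive groups of size $m$. In group $t$, the $j$th bidder has value $K^t$ for bundles containing the $j$th item and $0$ for all other bundles. Let profile $t$ consist of the first $t$ groups, with all later valuations set to zero.

In profile $t$ we have $\OPT\geq mK^t$ and $V=K^t$, so the guarantee requires welfare at least $K^t$. Earlier groups contribute at most $BmK^{t-1}<K^t$, so some bidder in group $t$ receives a nonempty bundle. An online mechanism gives this bidder the same bundle in profile $Bm+1$. In that profile $Bm+1$ bidders then receive nonempty bundles, but there are only $Bm$ copies.\qed

\begin{thebibliography}{99}
\small
\bibitem[Aggarwal et~al.(2011)]{afghis} G.~Aggarwal, A.~Fiat, A.~V. Goldberg, J.~D. Hartline, N.~Immorlica, and M.~Sudan. Derandomization of auctions. \emph{Games and Economic Behavior}, 72(1), 2011.
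\bibitem[Alon et~al.(1999)]{ams} N.~Alon, Y.~Matias, and M.~Szegedy. The space complexity of approximating the frequency moments. \emph{Journal of Computer and System Sciences}, 58(1), 1999.
\bibitem[Awerbuch et~al.(1993)]{aap} B.~Awerbuch, Y.~Azar, and S.~Plotkin. Throughput-competitive on-line routing. In \emph{FOCS}, 1993.
\bibitem[Bartal et~al.(2003)]{bgn} Y.~Bartal, R.~Gonen, and N.~Nisan. Incentive compatible multi unit combinatorial auctions. In \emph{TARK}, 2003.
\bibitem[Blumrosen and Nisan(2009)]{bn} L.~Blumrosen and N.~Nisan. On the computational power of demand queries. \emph{SIAM Journal on Computing}, 39(4), 2009.
\bibitem[Briest et~al.(2011)]{bkv} P.~Briest, P.~Krysta, and B.~V\"ocking. Approximation techniques for utilitarian mechanism design. \emph{SIAM Journal on Computing}, 40(6), 2011.
\bibitem[Cembrano et~al.(2023)]{cfk} J.~Cembrano, F.~Fischer, and M.~Klimm. Impartial rank aggregation. arXiv preprint, 2023.
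\bibitem[Clarke(1971)]{clarke} E.~H. Clarke. Multipart pricing of public goods. \emph{Public Choice}, 11, 1971.
\bibitem[Dobzinski and Schapira(2005)]{ds} S.~Dobzinski and M.~Schapira. Optimal upper and lower approximation bounds for $k$-duplicates combinatorial auctions. Manuscript, 2005.
\bibitem[Dobzinski et~al.(2012)]{dns} S.~Dobzinski, N.~Nisan, and M.~Schapira. Truthful randomized mechanisms for combinatorial auctions. \emph{Journal of Computer and System Sciences}, 78(1), 2012.
\bibitem[Dobzinski et~al.(2022)]{drv} S.~Dobzinski, S.~Ron, and J.~Vondr\'ak. On the hardness of dominant strategy mechanism design. In \emph{STOC}, 2022.
\bibitem[Groves(1973)]{groves} T.~Groves. Incentives in teams. \emph{Econometrica}, 41(4), 1973.
\bibitem[Ha and Hartline(2013)]{hh} B.~Q. Ha and J.~D. Hartline. Mechanism design via consensus estimates, cross checking, and profit extraction. \emph{ACM Transactions on Economics and Computation}, 1(2), 2013.
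\bibitem[Holzman et~al.(2004)]{hkmt} R.~Holzman, N.~Kfir-Dahav, D.~Monderer, and M.~Tennenholtz. Bundling equilibrium in combinatorial auctions. \emph{Games and Economic Behavior}, 47(1), 2004.
\bibitem[Krysta and V\"ocking(2012)]{kv} P.~Krysta and B.~V\"ocking. Online mechanism design (randomized rounding on the fly). In \emph{ICALP}, 2012.
\bibitem[Lavi and Swamy(2011)]{ls} R.~Lavi and C.~Swamy. Truthful and near-optimal mechanism design via linear programming. \emph{Journal of the ACM}, 58(6), 2011.
\bibitem[Lehmann et~al.(2002)]{los} D.~Lehmann, L.~I. O'Callaghan, and Y.~Shoham. Truth revelation in approximately efficient combinatorial auctions. \emph{Journal of the ACM}, 49(5), 2002.
\bibitem[Nisan(2002)]{nisan} N.~Nisan. The communication complexity of approximate set packing and covering. In \emph{ICALP}, 2002.
\bibitem[Qiu and Weinberg(2024)]{qw} F.~V. Qiu and S.~M. Weinberg. Settling the communication complexity of VCG-based mechanisms for all approximation guarantees. In \emph{STOC}, 2024.
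\bibitem[Vickrey(1961)]{vickrey} W.~Vickrey. Counterspeculation, auctions, and competitive sealed tenders. \emph{Journal of Finance}, 16(1), 1961.
\end{thebibliography}

\end{document}
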